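\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\begin{document}

\title{Collective ac Stark effect in disordered arrays of interacting superconducting qubits: optimal growth with the array size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast the ac Stark shift of a disordered superconducting qubit array (SQA) can grow with the number of qubits $N$. The frequencies and the pattern of exchange couplings are arbitrary, the total coupling of each qubit is at most $J$, and the resonator is detuned by at least $\delta$ from the band of array modes. Within the rotating-wave approximation, and without expanding in the qubit-photon coupling $\gamma$, we prove that the largest possible shift scales as $\gamma^2N^{\theta_*+o(1)}$, and we obtain $\theta_*$ exactly as a function of $\delta/J$. The exponent vanishes for $\delta\geq J$ and approaches one as $1-1.37\sqrt{\delta/J}$ at small detuning. It is attained by a globally coupled cluster attached to an exponentially narrowing \textit{funnel} of qubits. In this array the shifted resonance carries almost the whole spectral weight, and the enhancement survives every realization of a frequency spread of small but $N$-independent width. In contrast, the shift does not grow with $N$ for cavity-mediated, short-range or uniform global interactions, even when a dominant collective resonance is present.
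\end{abstract}

\maketitle

\section{Introduction}

Superconducting qubits can be coupled strongly to each other and to microwave resonators, and the pattern of these couplings is chosen by the designer of the circuit \cite{krantz}. An off-resonant photon shifts the frequency of a qubit by $2\gamma^2/\delta$, where $\gamma$ is the coupling and $\delta$ the detuning. This ac Stark effect has been used to resolve individual Fock states \cite{schuster}. Since \textit{superconducting qubit arrays} (SQAs) support collective modes in spite of the spread of their parameters \cite{macha}, it is natural to ask whether an array responds to a photon more strongly than one qubit does.

Fistul, Neyenhuys, Bocaz and Eremin \cite{fistul} addressed this question by diagonalizing disordered SQAs of up to eight qubits. They found a dominant resonance whose amplitude $A_d$ grows with $N$ and whose position depends on the photon number, the \textit{collective ac Stark effect}. Their qualitative two-level description gives a shift per photon of order $\gamma^2A_d/\delta$, which suggests a linear growth with $N$. Detectors based on arrays have since been analyzed and fabricated \cite{navez22,gatti}, and a nonlinear response of ten flux qubits to a pump field has been measured \cite{navez26}.

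A large oscillator strength, however, need not produce a large nonlinearity. For identical emitters \cite{tavis} and for molecular aggregates \cite{spano}, doubly excited states cancel the leading collective term. Jacobs \textit{et al.} \cite{jacobs} found that in the rotating-wave regime an ensemble of independent emitters yields no larger a few-photon Kerr nonlinearity than a single emitter can. Known ways around this limit leave the rotating-wave regime \cite{jacobs}, add classical drives \cite{brandao}, or use one emitter with many transitions \cite{tufarelli}. Closest to our work, Sch\"utz \textit{et al.} \cite{schuetz} showed that an ensemble can pass its collective coupling on to one target emitter. Their gain grows with $N$ because the summed interaction of the target with the ensemble grows with $N$. In a circuit this sum is a limited resource, since all couplers of a qubit share its inductance or capacitance. To our knowledge, it has not been established whether the Stark shift can grow without bound when this resource is fixed.

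In this manuscript we show that it can, and we find the optimal rate. Let $J$ bound the total coupling of each qubit, and define
\begin{equation}
F(\theta)=\sup_{\beta\geq0}\frac{\cosh[(1-\theta)\beta]-1}{\cosh\beta},\qquad 0\leq\theta\leq1 .
\label{F}
\end{equation}
For $\delta<J$ the largest Stark shift $S$, taken over all geometries and qubit frequencies, obeys
\begin{equation}
\sup\frac{|S|}{\gamma^2}=N^{\theta_*+o(1)},\qquad F(\theta_*)=\frac{\delta}{J}.
\label{law}
\end{equation}
We prove (i) the upper bound in Eq.~(\ref{law}) for every $N$, (ii) the absence of any growth for the three types of interaction considered in Ref.~\cite{fistul}, at fixed $J$, and (iii) the matching lower bound, for the dominant resonance of a disordered array. Our optimal array is a multistage version of the idea of Ref.~\cite{schuetz}. Cascaded field enhancement is also known from self-similar plasmonic chains \cite{li}, and two-exciton states on branched geometries have been computed for dendrimers \cite{chernyak}.

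Section II introduces the model and defines the shift. The upper bounds are derived in Section III, and the optimal arrays are constructed in Section IV. Section V discusses the consequences for transmission measurements, and Section VI contains our conclusions.

\section{Model of disordered interacting SQAs}

We consider $N$ qubits coupled with equal strength $\gamma>0$ to a resonator of frequency $\omega_0$. In the eigenbasis of the individual qubits and in the rotating-wave approximation, the Hamiltonian is ($\hbar=1$)
\begin{equation}
\hat H=\omega_0\hat a^\dag\hat a+\sum_{i,j}h_{ij}\hat\sigma_i^+\hat\sigma_j^-
+\gamma\sum_i(\hat a\hat\sigma_i^++\hat a^\dag\hat\sigma_i^-).
\label{H}
\end{equation}
The real symmetric matrix $h$ contains the qubit frequencies $h_{ii}=\omega_i$ and the exchange couplings $h_{ij}=g_{ij}$. An inductive Ising coupling between flux qubits at their symmetry points reduces to this form. We assume only that
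\begin{equation}
\sum_{j\neq i}|g_{ij}|\leq J\ \ \text{for all } i,\qquad \delta\leq\omega_0-h\leq D .
\label{class}
\end{equation}
The second condition is a matrix inequality: every array mode is detuned by an amount between $\delta>0$ and $D$. Thus the resonator lies above the band, as in Ref.~\cite{fistul}. A resonator below the band is covered by $\hat H\to-\hat H$. For $n\geq1$ photons we define the \textit{dispersive regime} by
\begin{equation}
9(n+1)N\gamma^2\leq\delta^2 .
\label{disp}
\end{equation}

The Hamiltonian conserves the number of excitations $m$. We denote its levels at given $m$ by $E^{(m)}_0\geq E^{(m)}_1\geq\dots$, and the eigenstates by $\Psi^{(m)}_k$. For $m=1$ it is a matrix $\mathsf H$ of size $N+1$, in which the index $0$ labels the resonator. We write $\Omega_k=E_k^{(1)}$ and $d_k=\Omega_0-\Omega_k$. Cauchy interlacing and Weyl's inequality \cite{bhatia} give
\begin{equation}
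\Omega_0\geq\omega_0,\quad \Omega_1\leq\omega_0-\delta,\quad
\Lambda\equiv d_N\leq D+2\gamma\sqrt N .
\label{basic}
\end{equation}

The state $\Psi_0^{(n)}$ is the dressed Fock state of $n$ photons. In this state the dynamic susceptibility $C_n(\omega)$ of the total polarization $\hat M=\sum_i(\hat\sigma_i^++\hat\sigma_i^-)$ has resonances at the frequencies $E_k^{(n+1)}-E_0^{(n)}$. For $k=1,\dots,N$, the amplitude and the Stark shift of the $k$th line are
\begin{align}
A_k(n)&=|\langle\Psi_k^{(n+1)}|\hat M|\Psi_0^{(n)}\rangle|^2,\\
S_k(n)&=E_k^{(n+1)}-E_0^{(n)}-\Omega_k .
\label{shift}
\end{align}

The label $k$ identifies the same line at different $n$ provided that a photon together with the mode $k$ does not lie below a pair of array excitations,
\begin{equation}
\Omega_0+\Omega_k\geq2\Omega_1,\quad\text{i.e.,}\quad d_k\leq2d_1 .
\label{nonres}
\end{equation}
We call such lines \textit{non-resonant}. The line $k=1$ is always non-resonant. If $D\leq2\delta$, all lines are non-resonant for any $\gamma$. Indeed, let $\nu_1\geq\dots\geq\nu_N$ be the eigenvalues of $h$. The trace of $\mathsf H$ and the interlacing inequalities $\Omega_j\leq\nu_j$ give $\Omega_0+\Omega_N\geq\omega_0+\nu_N\geq2(\omega_0-\delta)\geq2\Omega_1$.

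The supremum in Eq.~(\ref{law}) runs over all $h$ and $\gamma$ obeying Eqs.~(\ref{class}) and (\ref{disp}), and over all non-resonant lines. The parameters $n$, $\delta<J$ and $D\geq4J$ are fixed as $N\to\infty$.

\section{Collective ac Stark effect in disordered SQAs: upper bounds}

Let $p$ be the normalized eigenvector of $\mathsf H$ with eigenvalue $\Omega_0$, i.e., the dressed photon, with $p_0>0$. Its qubit components $\bm p=(p_1,\dots,p_N)$ satisfy
\begin{equation}
(\Omega_0-h)\bm p=\gamma p_0\bm 1,\qquad \bm 1=(1,\dots,1).
\label{peq}
\end{equation}
We use the norms $\|\bm p\|_q=(\sum_i|p_i|^q)^{1/q}$ and put
\begin{equation}
\mu=\max_{i\geq1}|p_i|,\qquad \rho=\|\bm p\|_2\leq\gamma\sqrt N/\delta .
\end{equation}
The quantity $\mu$ is the largest amplitude that one photon induces on a single qubit. We first show that it controls the Stark shift, and then estimate it.

\subsection{Stark shift and the local amplitude of the photon}

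\textit{For any $\gamma$, every non-resonant line obeys}
\begin{equation}
|S_k(n)|\leq\frac{5\Lambda\eta}{1-\eta},\qquad
\eta=\frac n2\left(2+\rho\sqrt{n+1}\right)^2\mu^2,
\label{local}
\end{equation}
\textit{provided that $\eta<1$.}

To prove this we regard the excitations as $m$ bosons on the sites $0,\dots,N$, described by symmetric wave functions. Let $K_l$ be the operator $\Omega_0-\mathsf H$ acting on the $l$th particle, so that $0\leq K_l\leq\Lambda$, and let $K=\sum_lK_l$. Let $\Pi$ project on the configurations in which no \textit{qubit} holds two or more particles. Then $m\Omega_0-\hat H$ is exactly $\Pi K\Pi$ restricted to the range of $\Pi$. In terms of its eigenvalues $\lambda_k^{(m)}=m\Omega_0-E_k^{(m)}$,
\begin{equation}
S_k(n)=\lambda_0^{(n)}-\big[\lambda_k^{(n+1)}-d_k\big].
\label{split}
\end{equation}
The eigenvalues of $K$ are sums of $m$ of the numbers $d_j$. By Eq.~(\ref{nonres}), the lowest $k+1$ of them are $0,d_1,\dots,d_k$. The min-max principle therefore shows that $\lambda_0^{(n)}$ and the bracket in Eq.~(\ref{split}) are both nonnegative. It remains to bound each from above.

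Set $m=n+1$. In the spirit of Dyson's variational treatment of hard spheres \cite{dyson}, we use the trial states $\Pi\phi$ with
\begin{equation}
\phi=\alpha\,p^{\otimes m}+\frac1{\sqrt m}\sum_{l=1}^m p^{\otimes(l-1)}\otimes f\otimes p^{\otimes(m-l)} .
\label{trial}
\end{equation}
Here $f$ lies in the span of the eigenvectors $1,\dots,k$ of $\mathsf H$, and $|\alpha|^2+\|f\|^2=1$. These $\phi$ are the unit vectors of a space of dimension $k+1$, and $\langle\phi|K|\phi\rangle\leq d_k$.

Let $P_{ll'}$ project on the configurations with particles $l$ and $l'$ on the same qubit. In $P_{12}\phi$, each of the terms $l=1,2$ of Eq.~(\ref{trial}) has norm at most $\mu/\sqrt m$. The sum of the other terms has norm at most $\|\bm p\|_4^2\leq\mu\rho$. Hence
\begin{equation}
1-\|\Pi\phi\|^2\leq\binom m2\|P_{12}\phi\|^2\leq\eta .
\label{norm}
\end{equation}

Next, write $\Pi=\Pi'(1-Q)$. Here $\Pi'$ imposes the constraint on particles $2,\dots,m$, and $Q\leq\sum_{l\geq2}P_{1l}$ projects on the configurations in which particle 1 shares a qubit with another particle. Equation (\ref{norm}) gives $\|Q\phi\|^2\leq2\eta/m$. Since $K_1\phi=m^{-1/2}[(\Omega_0-\mathsf H)f]\otimes p^{\otimes n}$ and $\eta\geq2n\mu^2$, we also have
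\begin{equation}
\|QK_1\phi\|^2\leq n\mu^2d_k^2/m\leq\eta d_k^2/(2m).
\end{equation}
The state $\Pi\phi$ is symmetric, and $\Pi'$ commutes with $K_1\geq0$. Therefore
\begin{align}
\langle\Pi\phi|K|\Pi\phi\rangle
&\leq m\langle(1-Q)\phi|K_1|(1-Q)\phi\rangle\nonumber\\
&\leq d_k+2m\|Q\phi\|\,\|QK_1\phi\|+m\Lambda\|Q\phi\|^2\nonumber\\
&\leq d_k+2\eta d_k+2\eta\Lambda .
\end{align}
Dividing by $\|\Pi\phi\|^2\geq1-\eta$ and using the min-max principle, we obtain $\lambda_k^{(m)}-d_k\leq5\Lambda\eta/(1-\eta)$.

The same calculation for $\phi=p^{\otimes n}$, where $K_1\phi=0$, gives
\begin{equation}
\lambda_0^{(n)}\leq\frac{2\Lambda\eta_0}{1-\eta_0},\qquad
\eta_0=\binom n2\|\bm p\|_4^4\leq\eta .
\label{selfkerr}
\end{equation}
This proves Eq.~(\ref{local}). In the dispersive regime one has $\rho\sqrt{n+1}\leq1/3$, $\eta\leq3n\mu^2\leq1/3$ and $\Lambda\leq3D/2$, so that
\begin{equation}
|S_k(n)|\leq34\,nD\mu^2 .
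\label{localdisp}
\end{equation}

\subsection{SQAs with an arbitrary pattern of interactions}

The function $F$ is a supremum of continuous convex functions, with $F(0)=1$, $F(1)=0$ and $F>0$ in between. It is therefore convex, continuous and strictly decreasing, and Eq.~(\ref{law}) defines a unique $\theta_*\in(0,1)$ for $\delta<J$. For $\delta\geq J$ we set $\theta_*=0$.

\textit{In the dispersive regime, every non-resonant line of every array satisfying Eq.~(\ref{class}) obeys}
\begin{equation}
|S_k(n)|\leq93\,n\,\frac D\delta\,\frac{\gamma^2}{\delta}\,N^{\theta_*}(1+\ln N)^2 .
\label{upper}
\end{equation}

We test Eq.~(\ref{peq}) against a power of its own solution. This device is familiar from the Stroock--Varopoulos inequality \cite{varopoulos}. The relation between the $\ell^q$ spectra of a graph and its volume growth is discussed in Ref.~\cite{bauer}. Take $\theta\in(\theta_*,1]$ and $q=2/\theta$, put $X=\Omega_0-h\geq\delta$, and define
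\begin{equation}
y_i=\mathrm{sgn}(p_i)|p_i|^{q-1},\qquad w_i=\mathrm{sgn}(p_i)|p_i|^{q/2}.
\end{equation}
The diagonal of $X$ cancels in the difference $\bm y\cdot X\bm p-\bm w\cdot X\bm w$. A pair $i<j$ contributes nothing if $p_ip_j=0$. Otherwise we write $|w_i/w_j|=e^{\pm\beta}$, and the modulus of its contribution is
\begin{multline}
2|g_{ij}w_iw_j|\,\{\cosh[(1-\theta)\beta]-1\}\\
\leq F(\theta)|g_{ij}|(w_i^2+w_j^2),
\end{multline}
because $w_i^2+w_j^2=2|w_iw_j|\cosh\beta$. Summing over the pairs and using $\bm w\cdot X\bm w\geq\delta\|\bm p\|_q^q$, we find
\begin{equation}
\bm y\cdot X\bm p\geq[\delta-JF(\theta)]\,\|\bm p\|_q^q .
\end{equation}

By Eq.~(\ref{peq}) and H\"older's inequality, the left-hand side is at most $\gamma N^{1/q}\|\bm p\|_q^{q-1}$. Convexity gives $JF(\theta)\leq\delta(1-\theta)/(1-\theta_*)$. Consequently,
\begin{equation}
\mu\leq\|\bm p\|_{2/\theta}\leq\frac{1-\theta_*}{\theta-\theta_*}\,\frac\gamma\delta\,N^{\theta/2}.
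\label{lq}
\end{equation}
The choice $\theta=\theta_*+(1-\theta_*)/(1+\ln N)$ yields $\mu^2\leq e(\gamma/\delta)^2N^{\theta_*}(1+\ln N)^2$. Together with Eq.~(\ref{localdisp}) this proves Eq.~(\ref{upper}).

In particular, no geometry gives a shift linear in $N$ at fixed $J$, $\delta$ and $D$. For $\delta>J$ the logarithm can be dropped as well. Since $\Omega_0-\omega_i\geq\delta$, Eq.~(\ref{peq}) implies
\begin{equation}
\delta|p_i|\leq\gamma+\sum_{j\neq i}|g_{ij}p_j| ,
\label{row}
\end{equation}
and hence $\mu\leq\gamma/(\delta-J)$.

\subsection{SQAs with cavity-mediated, short-range and global interactions}

We start with qubits that interact through the resonator only, $g_{ij}=0$. This is the setting in which the collective ac Stark effect was found \cite{fistul}. We assume $D\leq2\delta$ and allow $\gamma$ to be arbitrarily large. Evaluating $\mathsf H$ in the equal superposition of the photon and the symmetric qubit state gives $\Omega_0\geq\omega_0-\delta+\gamma\sqrt N$. Thus $\Omega_0-\omega_i\geq\Delta\equiv\max(\delta,\gamma\sqrt N)$. It follows that $\mu\leq\gamma/\Delta$, $\Lambda\leq4\Delta$ and $\eta\leq n(n+5)\gamma^2/\Delta^2$. For $N\geq2n(n+5)$, Eq.~(\ref{local}) gives
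\begin{equation}
|S_k(n)|\leq\frac{40\,n(n+5)\,\gamma^2}{\max(\delta,\gamma\sqrt N)}
\label{TC}
\end{equation}
for all lines and all realizations of the disorder.

The amplitude $A_d$ of the dominant resonance therefore does not enhance the shift. The reason is known for identical qubits \cite{tavis,spano}. To second order, each photon shifts the ground state by $N\gamma^2/\delta$ and the symmetric excited state by $[2(N-1)-N]\gamma^2/\delta$. The term $2(N-1)$ comes from the doubly excited state, which a two-level description omits. With this term included, the line moves by only $-2\gamma^2/\delta$.

For short-range interactions, suppose that at most $V_r$ qubits lie within $r$ bonds of any qubit. As in Ref.~\cite{demko}, we approximate the inverse of $X$ by polynomials. With $b=\Omega_0-\omega_0+D$ one has $X^{-1}=b^{-1}\sum_r(1-X/b)^r$ and $\|1-X/b\|\leq1-\delta/D$. A row of the $r$th term has at most $V_r$ nonzero entries, so
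\begin{equation}
\mu\leq\frac\gamma D\sum_{r\geq0}(1-\delta/D)^r\sqrt{V_r}.
\label{lattice}
\end{equation}
This is bounded independently of $N$ for chains and for lattices of any finite dimension.

Finally, let $|g_{ij}|\leq J/(N-1)$. This includes uniform global exchange, and also a single target coupled equally to an ensemble. Equation (\ref{row}) and the Cauchy--Schwarz inequality give $\mu\leq(\gamma/\delta)(1+\sqrt2J/\delta)$. By Eq.~(\ref{localdisp}), $|S_k(n)|/\gamma^2$ stays bounded in both of these cases.

\section{Collective ac Stark effect in disordered SQAs: optimal arrays}

Equation (\ref{lattice}) shows that unbounded growth requires the number of qubits to increase at least exponentially with the distance. We now show that such a geometry reaches the exponent $\theta_*$.

\textit{Fix $0<\delta<J$, $0<\theta<\theta_*$, $0<\varepsilon<1$ and $n\geq1$. There are constants $\tau,c_0>0$ and, for every sufficiently large $N$, an array with nominal frequencies $\bar\omega_i$, with the following property. For all frequencies with $|\omega_i-\bar\omega_i|\leq\tau$ and all $0<\gamma\leq\tau/\sqrt N$, Eqs.~(\ref{class}) and (\ref{disp}) hold with $D=4J$, and}
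\begin{gather}
A_1(n')\geq(1-\varepsilon)N\quad\text{for }0\leq n'\leq n,\label{dominant}\\
S_1(n)\leq-c_0\gamma^2N^{\theta}.\label{lower}
\end{gather}

Together with Eq.~(\ref{upper}), this establishes Eq.~(\ref{law}). Since the statement becomes stronger as $\theta$ increases, we may assume $\theta>2\theta_*-1$. Below, $c$ and $C$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $\delta,J,\theta,\varepsilon$ and $n$. We first take $\tau$ small and then $N$ large.

\subsection{Layout of the array and the dominant resonance}

Because $F(\theta)>\delta/J$, we can choose $\beta,t>0$ such that
\begin{equation}
2t\cosh\beta<J,\qquad 2t\{\cosh[(1-\theta)\beta]-1\}>\delta .
\end{equation}
Define $\kappa(x)=\mathrm{arccosh}[1+x/(2t)]$, so that $\kappa(\delta)<(1-\theta)\beta$ and $\kappa(0)=0$. By continuity there is an $s\in(0,\delta/3]$ for which $\kappa_p=\kappa(\delta+3s)$ and $\kappa_u=\kappa(2s)$ satisfy
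\begin{equation}
\kappa_p+\kappa_u\leq(1-\theta)\beta .
\label{kappas}
\end{equation}
We also fix an integer $N_0$ with $2t\cosh\beta\,\sqrt{1+1/N_0}<J$. We choose the origin of frequency so that $\omega_0=\delta+s$; this does not affect the shifts. The array has two parts.

The \textit{funnel} consists of layers $l=0,\dots,L$ with $N_l=\lceil N_0e^{2\beta l}\rceil$ qubits each. Here $L$ is the largest integer with $\sum_lN_l\leq\varepsilon N/2$, so that $e^{2\beta L}\leq N\leq CN_L$. All its qubits have the nominal frequency $-2t-s$. Each qubit of layer $l$ is coupled to each qubit of layer $l+1$ with strength $t/\sqrt{N_lN_{l+1}}$. Let $e_l$ be the normalized uniform vector on layer $l$. The couplings then form the chain $t\sum_l(|e_l\rangle\langle e_{l+1}|+\mathrm{H.c.})$, and the nominal spectrum of the funnel lies in $[-4t-s,-s]$.

The \textit{antenna} consists of the remaining $N_a\geq(1-\varepsilon/2)N$ qubits, with nominal frequency $-s+s/N_a$ and global exchange $s/N_a$. Its block of $h$ is $-s+s|e_a\rangle\langle e_a|$, where $e_a$ is its normalized uniform vector. Each antenna qubit is coupled to each qubit of layer $L$ with strength $\tau/\sqrt{N_aN_L}$. This link adds $\tau(|e_a\rangle\langle e_L|+\mathrm{H.c.})$ to $h$.

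The total coupling of a funnel qubit is at most $2t\cosh\beta\sqrt{1+1/N_0}+O(\tau)$, and that of an antenna qubit is at most $s+\tau$. Both are below $J$ for small $\tau$. The link, the disorder and the coupling to the resonator each change $\mathsf H$ by at most $\tau$ in norm. Without them, the eigenvalues are $\delta+s$ (the photon), $0$ (the mode $e_a$), and others not exceeding $-s$. For $\tau\leq s/12$, Weyl's inequality gives $\delta\leq\omega_0-h\leq4J$ and
\begin{equation}
|\Omega_0-\delta-s|\leq3\tau,\quad|\Omega_1|\leq3\tau,\quad\Omega_2\leq-s+3\tau .
\label{levels}
\end{equation}
Equation (\ref{disp}) holds as soon as $9(n+1)\tau^2\leq\delta^2$.

With $m\geq1$ excitations, the three perturbations have total norm at most $3m\tau$. The two highest unperturbed states contain $m$ photons, or $m-1$ photons and the excitation $e_a$. They are separated by at least $s$ from each other and from all other levels. A perturbation $V$ changes an eigenvector isolated by a gap $s$ by at most a numerical constant times $\|V\|/s$ \cite{bhatia}. Hence $\Psi_0^{(m)}$ and $\Psi_1^{(m)}$ differ from these states by $O(\tau)$ for $m\leq n+1$, uniformly in $N$.

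On states with $n'$ excitations, the operator $\sum_i\hat\sigma_i^+$ is a restriction of $\sqrt N$ times a boson creation operator, so its norm is at most $\sqrt{(n'+1)N}$. Therefore
\begin{equation}
\sqrt{A_1(n')}=\sqrt{N_a}+O(\tau)\sqrt N ,
\end{equation}
which proves Eq.~(\ref{dominant}). By the same estimate the total absorption weight is $N[1+O(\tau)]$. The line $k=1$ is thus the dominant resonance.

\subsection{Amplitudes at the tip of the funnel}

Let $u$ be the normalized eigenvector of $\mathsf H$ with eigenvalue $\Omega_1$. The preceding estimates for $m=1$ give
\begin{equation}
p_0=1-O(\tau),\quad e_a\cdot u=1-O(\tau),\quad u_0=O(\tau).
\label{vectors}
\end{equation}
We fix a qubit $r$ in layer $0$ and bound $p_r$ and $u_r$ from below. Let $(x,E,\kappa)$ stand for either $(p,\Omega_0,\kappa_p)$ or $(u,\Omega_1,\kappa_u)$. Let $h_F$ be the funnel block of $h$, including the disorder. By Eq.~(\ref{levels}), $E-h_F$ is positive definite, and every funnel qubit satisfies
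\begin{equation}
E-\omega_i\leq2t\cosh\kappa .
\label{diag}
\end{equation}

A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. This follows from the expansion used for Eq.~(\ref{lattice}). The $r$th column $z$ of $(E-h_F)^{-1}$ is therefore nonnegative. Put $Z_l=e_l\cdot z$ and $Z_{-1}=Z_{L+1}=0$. Projecting the equation for $z$ on $e_l$ and using Eq.~(\ref{diag}), we obtain for every realization of the disorder
\begin{equation}
2t\cosh\kappa\,Z_l\geq t(Z_{l-1}+Z_{l+1})+\delta_{l0}/\sqrt{N_0}.
\label{rec}
\end{equation}

For $l=0$ this gives $Z_0\geq c$. For $l\geq1$ it states that $Y_l=Z_l-e^{-\kappa}Z_{l+1}$ obeys $Y_{l-1}\leq e^\kappa Y_l$. Since $Y_L=Z_L$,
\begin{equation}
Z_l=\sum_{j=0}^{L-l}e^{-\kappa j}Y_{l+j}\leq\frac{e^{\kappa(L-l)}}{1-e^{-2\kappa}}\,Z_L .
\end{equation}
We apply this at $l=0$, and we also sum it over $l$ using $\kappa<\beta$. The results are
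\begin{equation}
Z_L\geq c\,e^{-\kappa L},\qquad\sum_l\sqrt{N_l}\,Z_l\leq C\sqrt N\,Z_L .
\label{Zbounds}
\end{equation}

The funnel is driven by the antenna and by the resonator. Solving the funnel rows of $\mathsf Hx=Ex$ gives
\begin{equation}
x_r=\tau(e_a\cdot x)Z_L+\gamma x_0\sum_l\sqrt{N_l}\,Z_l .
\label{tip}
\end{equation}
For $x=u$ the second term is $O(\tau^2)Z_L$, by Eqs.~(\ref{vectors}) and (\ref{Zbounds}) and $\gamma\sqrt N\leq\tau$. Hence $u_r\geq c\tau e^{-\kappa_uL}$ for small $\tau$.

For $x=p$ all components are nonnegative by Eq.~(\ref{peq}), because all $g_{ij}\geq0$. The antenna rows of that equation then give $(\delta+3s)p_i\geq\gamma p_0$, so that $e_a\cdot p\geq c\gamma\sqrt N$. Both terms in Eq.~(\ref{tip}) are nonnegative, and $p_r\geq c\tau\gamma\sqrt Ne^{-\kappa_pL}$. Using Eq.~(\ref{kappas}) and $e^{2\beta L}\leq N$, we arrive at
\begin{equation}
p_r^2u_r^2\geq c\tau^4\gamma^2Ne^{-2(1-\theta)\beta L}\geq c\tau^4\gamma^2N^\theta .
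\label{overlap}
\end{equation}

\subsection{Stark shift of the dominant resonance}

It remains to convert this overlap into a frequency shift. Let $m=n+1$. The two lowest eigenstates of $K$ are $\phi_0=p^{\otimes m}$ and the state $\phi_1$ given by Eq.~(\ref{trial}) with $\alpha=0$, $f=u$. Their eigenvalues are $0$ and $d_1$. By Eq.~(\ref{levels}), all other eigenvalues are at least $\min(d_2,2d_1)\geq d_1+s/2$.

The span of $\Psi_0^{(m)}$ and $\Psi_1^{(m)}$ contains a unit vector $\psi$ orthogonal to $\phi_0$. Since $\psi=\Pi\psi$, we have $|\langle\phi_1|\psi\rangle|\leq\|\Pi\phi_1\|$, and so
\begin{equation}
\lambda_1^{(m)}\geq\langle\psi|K|\psi\rangle\geq d_1+\frac s2\,\|(1-\Pi)\phi_1\|^2 .
\end{equation}
The unit vector $|r\rangle\otimes|r\rangle\otimes p^{\otimes(m-2)}$ is annihilated by $\Pi$. Its overlap with $\phi_1$ is $2p_ru_r/\sqrt m$, because $u$ is orthogonal to $p$. Thus
\begin{equation}
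\lambda_1^{(n+1)}-d_1\geq\frac{2s}{n+1}\,p_r^2u_r^2\geq c\tau^4\gamma^2N^\theta .
\label{cross}
\end{equation}

The other term in Eq.~(\ref{split}), which describes the interaction of the photons with each other, is negligible. Since $\theta>\max(0,2\theta_*-1)$, we can choose $\theta'$ with $\max(\theta_*,1/2)<\theta'<(1+\theta)/2$. Then $2/\theta'<4$, and Eqs.~(\ref{selfkerr}) and (\ref{lq}) give
\begin{equation}
\lambda_0^{(n)}\leq C\|\bm p\|_{2/\theta'}^4\leq C\gamma^4N^{2\theta'}\leq C\tau^2\gamma^2N^{2\theta'-1}.
\end{equation}
As $2\theta'-1<\theta$, this is less than half of the last expression in Eq.~(\ref{cross}) for large $N$. The threshold in $N$ depends neither on $\gamma$ nor on the disorder. This proves Eq.~(\ref{lower}).

The mechanism can be understood as follows. The antenna collects an amplitude proportional to $\gamma\sqrt N$, but by itself it is almost a linear oscillator. The funnel carries this amplitude to a few qubits, where two excitations exclude each other. A steep funnel needs few layers, $L\simeq\ln N/(2\beta)$, but the limited total coupling forces a weak hopping, $t<J/(2\cosh\beta)$, and hence a strong attenuation per layer. The supremum in Eq.~(\ref{F}) selects the best compromise, and Section III shows that no other geometry has a larger exponent.

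\section{Spectroscopic signatures of the enhanced Stark shift}

A weakly coupled transmission line measures $\Delta S_{21}(\omega)\propto\sum_nP(n)C_n(\omega)$, where $P(n)$ is the photon number distribution \cite{fistul}. For the arrays of Section IV, the vacuum and the $n$-photon state each produce one dominant dip of amplitude close to $N$, and the two dips are at least $c_0\gamma^2N^\theta$ apart. Both the strength of the line and its displacement therefore grow with the array.

The exponent is large already for moderate ratios $J/\delta$. Expanding Eq.~(\ref{F}) near $\theta=1$, with $\max_\beta\beta^2/(2\cosh\beta)\approx0.532$, gives
\begin{equation}
\theta_*\simeq1-1.37\sqrt{\delta/J},\qquad\delta\ll J .
\end{equation}
At $\theta=1/2$ the substitution $v=\cosh(\beta/2)$ gives $F=\max_{v\geq1}(v-1)/(2v^2-1)=(2-\sqrt2)/4$. Thus $\theta_*>1/2$ precisely when $\delta/J<(2-\sqrt2)/4\approx0.146$.

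This threshold matters when $\gamma$ is small and cannot be increased, as in a cavity of large volume. With a purely cavity-mediated interaction, Eq.~(\ref{TC}) limits the shift to the order $\gamma/\sqrt N$. A funnel array with $N=\lfloor\tau^2/\gamma^2\rfloor$ qubits instead gives
\begin{equation}
|S_1(n)|\geq\mathrm{const}\times\gamma^{2(1-\theta)} .
\end{equation}
For $\theta>1/2$ and small $\gamma$, this exceeds the coupling $\gamma$ itself by an arbitrarily large factor, although the system remains dispersive.

We have not included dissipation in the derivation. As an estimate, independent relaxation of the qubits gives a state with a few excitations a width that does not grow with $N$. The radiative width is proportional to $A_1$, and it can be held fixed by reducing the coupling to the transmission line as $N^{-1/2}$.

\section{Conclusions}

In conclusion, we have found the optimal dependence of the collective ac Stark shift on the size of a disordered SQA. At a fixed total coupling per qubit and a fixed detuning, the largest shift scales as $\gamma^2N^{\theta_*+o(1)}$ with $F(\theta_*)=\delta/J$. The shift is limited by the largest amplitude that a photon induces on one qubit, and a large oscillator strength alone does not increase it. Cavity-mediated, short-range and uniform global interactions consequently give no growth with $N$. An antenna attached to a funnel reaches every exponent below $\theta_*$ for its dominant resonance, in the presence of a frequency spread of $N$-independent width.

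These results are proved for the excitation-conserving Hamiltonian (\ref{H}) with the resonator outside the band of the array. They do not cover counter-rotating terms, longitudinal couplings or a resonator inside the band. The lower bound is asymptotic, and the tolerated spread $\tau$ in our construction becomes small as $\theta$ approaches $\theta_*$. Finding the best layout for a few tens of qubits remains a separate design problem.

\end{document}
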